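\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_{\rm a}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{{\rm h}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Hermite's Abelian integrals at algebraic points of large height}
\author{Claude}
\date{Autonomous unpublished manuscript}

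\begin{document}
\maketitle

\begin{abstract}
Kawashima proved that the values at an algebraic point $\beta$ of the Lauricella series attached to $\prod_{i=1}^m(z-\alpha_i)^{s_i}$ are linearly independent over a number field, provided that the height of $\beta$ is large and comes mostly from the place of evaluation. We remove the second requirement. Under a necessary condition on the exponents, the values are linearly independent over $\Qb$, at complex and $p$-adic places alike, once $\h(\beta)$ exceeds an explicit bound. For non-integral exponents the bound is $\frac m2\h(\ba)+c$ with $c$ independent of the $\alpha_i$, and the coefficient $m/2$ is optimal for odd $m$. We also determine exactly when the exceptional points are finite in number. The proof combines the analytic subgroup theorem with a height estimate that is uniform over the quotients of a generalized Jacobian.
\end{abstract}

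\section{Introduction}
We study the Lauricella series that solve a reducible Jordan--Pochhammer equation. We determine all linear relations with algebraic coefficients among their complex or $p$-adic values, at every algebraic point outside a set of explicitly bounded height.

These values are incomplete Abelian integrals. Hermite obtained the first linear independence results for them by Pad\'e approximation, and his method was developed by G.~Rhin and P.~Toffin and by M.~Huttner. M.~Kawashima \cite{Kaw}, to whom we refer for the history, reached rational exponents, any number field $K$ and any place $v$. To our knowledge his criterion is the strongest one for this family; see \cite{DHK} for neighbouring families. It has the two usual limitations of the Pad\'e method: the coefficients must lie in $K$, and most of the height of the point must come from $v$.

A different line of work uses W\"ustholz's analytic subgroup theorem \cite{Wu}. J.~Wolfart \cite{Wo} applied it to hypergeometric values, and A.~Huber and G.~W\"ustholz \cite{HW} described all linear relations among complex $1$-periods. This approach turns a relation into the statement that a point of a curve lies in a proper algebraic subgroup. By the theorems of Bombieri, Masser and Zannier \cite{BMZ} and K\"uhne \cite{Ku}, such points have bounded height. Those theorems do not, however, give a bound that can be compared with Kawashima's condition.

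Our main contribution is such a bound (Proposition~\ref{height}). The subgroup is unknown and its degree may be arbitrarily large, so the estimate must not depend on it. We write the canonical height of the quotient as a sum of logarithmic potentials on the projective line. For the full Jacobian this formula is due to R.~de Jong \cite{dJ}; see also \cite{CL}. We then show that the underlying measures cannot concentrate, whatever the quotient, and we use the vanishing of the height at all the branch points.

\subsection{Main results}
Fix $m\ge2$, distinct algebraic numbers $\alpha_1,\dots,\alpha_m$, and $s_1,\dots,s_m\in\Q\setminus\Z_{\le-1}$ with
\[
\sigma:=s_1+\dots+s_m\notin\Z_{<-1}.
\]
These are the hypotheses of \cite{Kaw}, where $\sigma$ is written $b_{m-1}$. For $0\le j\le m-2$ put
\[
f_j(z)=\frac1{z^{j+1}}\prod_{i=1}^m\Bigl(1-\frac{\alpha_i}z\Bigr)^{s_i}
F^{(m)}_D\Bigl(\sigma+j+1,1+s_1,\dots,1+s_m;\sigma+j+2;\frac{\alpha_1}z,\dots,\frac{\alpha_m}z\Bigr),
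\]
where
\[
F^{(m)}_D(A,B_1,\dots,B_m;C;z_1,\dots,z_m)=\sum_{k_1,\dots,k_m\ge0}\frac{(A)_{k_1+\dots+k_m}}{(C)_{k_1+\dots+k_m}}\prod_{i=1}^m\frac{(B_i)_{k_i}z_i^{k_i}}{k_i!}.
\]
Let $N$ be the least common denominator of the $s_i$, and let $D$ be the denominator of $\sigma$. For $s\in\Q$ with denominator $n$, put
\[
\mu(s)=n\prod_{p\mid n}p^{1/(p-1)},\qquad
\delta(s)=\frac n{\varphi(n)}\sum_{\substack{1\le j\le n\\(j,n)=1}}\frac1j,
\]
where $\varphi$ is Euler's function.

A place $v$ of $\Qb$ is given by an embedding into $\C_v=\C$ or $\C_p$. We write $|\cdot|_v$ for the usual absolute value, with $|p|_v=1/p$ on $\C_p$. For a place $v$ of a number field $K$ and $\boldsymbol x\in K^n$, put
\[
n_v=\frac{[K_v:\Q_v]}{[K:\Q]},\qquad
\h_v(\boldsymbol x)=n_v\log\max\{1,|x_1|_v,\dots,|x_n|_v\},\qquad
\h=\sum_v\h_v .
\]
Let $\tau_v=({\rm ord}_pN+\frac1{p-1})\log p$ if $v$ lies above a prime $p$ dividing $N$, and $\tau_v=0$ otherwise. The series $f_j$ converge for
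\[
|z|_v>r_v:=e^{\tau_v}\max_i|\alpha_i|_v .
\]
Finally, put $\ba=(\alpha_1,\dots,\alpha_m)$, $M=\min\{\prod_i\mu(s_i),\ \mu(1/N)^2\}$ and
\[
c=m\log(4M)+(m-1)\delta(\sigma),\qquad
\kappa=\begin{cases}m/2&\text{if no $s_i$ is an integer},\\ m&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{nec}
\sigma\notin\Z\quad\text{or}\quad N=1 .
\end{equation}
Let $\beta$ be an algebraic number with
\begin{equation}\label{cond}
\h(\beta)>\kappa\,\h(\ba)+c .
\end{equation}
Then, at every place $v$ with $|\beta|_v>r_v$, the elements
\[
1,\ f_0(\beta),\ \dots,\ f_{m-2}(\beta)
\]
of $\C_v$ are linearly independent over $\Qb$.

For every odd $m\ge3$ there are non-integral exponents for which this becomes false if $\kappa=m/2$ is replaced by a smaller number and $c$ by any constant independent of $\ba$.
\end{theorem}

\begin{remark}
For $\alpha_i,\beta\in K$, Theorem~1.1 of \cite{Kaw} gives linear independence over $K$ when
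\begin{equation}\label{old}
m\h_v(\beta)-(m-1)\h(\beta)>\sum_i\h(\alpha_i)+m\h(\ba)+m\log\Bigl(4\prod_i\mu(s_i)\Bigr)+(m-1)\delta(\sigma).
\end{equation}
The left side is at most $\h_v(\beta)$. So \eqref{old} implies both \eqref{cond} and $|\beta|_v>r_v$, and under \eqref{nec} Theorem~\ref{main} contains that result. For example, take $K=\Q$, the real place, and a reduced fraction $\beta=A/B$ with $B>0$. Then \eqref{old} asks that $|A|/B^m$ be large. We ask only that $\max\{|A|,B\}$ be large and that $|A/B|>\max_i|\alpha_i|$.
\end{remark}

Condition \eqref{nec} is necessary. Let $\F$ be the $\Qb$-span of the $f_j$, and put
\[
w(z)=z^\sigma\prod_{i=1}^m(1-\alpha_i/z)^{s_i}.
\]
If \eqref{nec} fails, then $\F$ contains the non-zero algebraic function $w-[w]$, where $[w]$ is the polynomial part of $w$ (Lemma~\ref{algebraic}). In that case let $\F_0$ be the line spanned by $w-[w]$. If \eqref{nec} holds, let $\F_0=0$.

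\begin{definition}
An algebraic number $\beta$ is \emph{exceptional at $v$} if $|\beta|_v>r_v$ and $f(\beta)\in\C_v$ is algebraic for some $f\in\F\setminus\F_0$. We denote by $\mathcal E\subset\Qb$ the set of points that are exceptional at one place at least.
\end{definition}

Thus Theorem~\ref{main} bounds the height on $\mathcal E$. The next result covers the remaining exponents.

\begin{theorem}\label{integral}
Assume that $\sigma\in\Z$ and $N>1$. Then every $\beta\in\mathcal E$ satisfies $\h(\beta)\le m^2(\h(\ba)+1)+4c$.
\end{theorem}

Above this bound, and for $\alpha_i,\beta\in K$, the values are therefore linearly independent over $K$ if and only if $w(\beta)\notin K$.

One would like $\mathcal E$ to be empty. This is false in general, even for points very close to $\infty$ (Proposition~\ref{example}). We can, however, say exactly when $\mathcal E$ is finite. Let $C$ be the smooth projective curve with function field $\Qb(z,w)$. The map $\pi=z:C\to\PP^1$ is a cyclic cover of degree $N$. Its group is generated by an automorphism $\gamma$ with $\gamma^*w=\zeta w$, where $\zeta$ is a primitive $N$th root of unity. Let $J_S$ be the generalized Jacobian of $C$ for the reduced modulus $S=\pi^{-1}\{\alpha_1,\dots,\alpha_m\}$, and let $\Phi_N$ be the $N$th cyclotomic polynomial. Define the semiabelian variety
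\[
G=J_S/\Phi_N(\gamma)J_S .
\]
A \emph{$\gamma$-quotient} of $G$ is a non-zero quotient of $G$ by a $\gamma$-stable algebraic subgroup.

\begin{theorem}\label{finite}
The set $\mathcal E$ is finite if and only if $G$ has no $\gamma$-quotient of dimension $1$. In particular, it is finite whenever $N\notin\{1,2,3,4,6\}$.
\end{theorem}

Neither the degree of $\beta$ nor the place is restricted here. Our last result gives cases with no complex exception at all. Write $\langle x\rangle$ for the representative of $x$ modulo $\Z$ in $(0,1]$.

\begin{theorem}\label{empty}
No point is exceptional at an Archimedean place if one of the following holds.

$(i)$ Every $\gamma$-quotient of $G$ has the same dimension as $G$.

$(ii)$ For some $k$ prime to $N$, both $\sum_i\langle ks_i\rangle$ and $\sum_i\langle-ks_i\rangle$ are at most $2$.
\end{theorem}

\begin{remark}
Suppose that $N$ is prime and that the $s_i$ are congruent modulo $\Z$. Then $G$ is the Jacobian of $y^N=\prod_i(z-\alpha_i)$. By Zarhin \cite{Z1,Z2}, it is simple if $m\ge5$ and $\prod_i(z-\alpha_i)$ has Galois group $\mathfrak S_m$ or $\mathfrak A_m$ over some number field. So $(i)$ holds in this case. Condition $(ii)$ holds, for instance, if $m=3$ and $1<\sum_i\langle ks_i\rangle<2$ for some $k$ prime to $N$, with no $s_i$ integral.
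\end{remark}

\begin{remark}
Two parts of \cite{Kaw} are not recovered: its linear independence measure, and the fact that \eqref{old} forces $w(\beta)\notin K$ when \eqref{nec} fails. The finiteness in Theorem~\ref{finite} is not effective. We claim optimality only in the case stated in Theorem~\ref{main}.
\end{remark}

\noindent\textbf{Outline of the article.}
Section~\ref{S2} expresses the values as coordinates of logarithms in algebraic groups. Section~\ref{S3} characterizes the exceptional points in terms of $G$. Section~\ref{S4} proves the height estimate and is the core of the paper. The theorems are deduced in Section~\ref{S5}. The appendix, Section~\ref{S6}, constructs the exceptional points that give optimality.

\section{Lauricella series as Abelian integrals}\label{S2}

\subsection{The differential forms}
Put $a(z)=\prod_i(z-\alpha_i)$, $b=aw'/w$ and $L=-a\frac d{dz}+b$, so that $L f=-aw\,(f/w)'$. Write $\prod_i(1-\alpha_i/z)^{-1-s_i}=\sum_ke_kz^{-k}$. The definition of $F_D^{(m)}$ gives
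\[
\frac{f_j}w=z^{-\sigma-j-1}\Bigl(1+\sum_{k\ge1}\frac{\sigma+j+1}{\sigma+j+1+k}\,\frac{e_k}{z^k}\Bigr).
\]
If $Ns\in\Z$, the binomial series $(1+x)^s$ converges for $|x|_v<e^{-\tau_v}$. This proves convergence for $|z|_v>r_v$. Differentiating, we obtain
\begin{equation}\label{Lf}
L f_j=(\sigma+j+1)z^{m-2-j}.
\end{equation}
If $\sigma\ne-1$, then $L$ is injective on $z^{-1}\Qb[[1/z]]$. In that case \eqref{Lf} shows that $\F$ consists of all $f\in z^{-1}\Qb[[1/z]]$ such that $Lf$ is a polynomial.

\begin{lemma}\label{algebraic}
We have $\F\cap\Qb(C)=\F_0$.
\end{lemma}
\begin{proof}
If $\sigma=-1$, then $w=f_0$. If $\sigma\in\Z_{\ge0}$, then $L(w-[w])=-L[w]$ is a polynomial. Hence $\F_0\subset\F$.

Conversely, let $f\in\F\cap\Qb(C)$. By \eqref{Lf}, $\gamma^*$ multiplies $d(f/w)$ by $\zeta^{-1}$. So the other eigencomponents of $f/w$ are constant, and $f=q+\lambda w$ with $q\in\Qb(z)$ and $\lambda\in\Qb$. Then $Lq$ is a polynomial. A pole of $q$ outside the $\alpha_i$ would be a pole of $Lq$. At a pole $\alpha_i$ of order $n$ we have $Lq\sim a'(\alpha_i)(n+s_i)q$, and $n+s_i\ne0$. Thus $q$ is a polynomial. As $f\in z^{-1}\Qb[[1/z]]$, we get $f=0$ if $\sigma\notin\Z$, and $f=\lambda(w-[w])$ if $\sigma\in\Z$. Finally, $w=[w]$ exactly when $N=1$.
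\end{proof}

Put $X=C\setminus S$. The expansions
\begin{equation}\label{param}
z=t^{-D},\qquad w=t^{-D\sigma}\prod_i(1-\alpha_it^D)^{s_i}
\end{equation}
define a point $O\in X$ above $\infty$, at $t=0$. At a place $v$ they define an analytic map from the disc $|t|_v^D<1/r_v$ to $X$. Given an algebraic $\beta$ with $|\beta|_v>r_v$, choose $t_0$ with $t_0^{-D}=\beta$, and let $P\in X(\Qb)$ be its image. For a regular form on $X$, the symbol $\int_O^P$ means termwise integration in $t$ from $0$ to $t_0$.

For $f\in\F$, choose a polynomial $q$ in $1/(z-\alpha_1)$ such that $F=(f-q)/w$ lies in $t\Qb[[t]]$, and put $\omega_f=dF$. By \eqref{Lf} this is a rational form on $C$ with $\gamma^*\omega_f=\zeta^{-1}\omega_f$. It is regular at $O$, hence on the whole fibre above $\infty$, hence on $X$. Since $f(\beta)=q(\beta)+w(P)F(P)$, we have
\begin{equation}\label{value}
f(\beta)\in\Qb\iff\int_O^P\omega_f\in\Qb .
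\end{equation}

\begin{lemma}\label{deRham}
The map $f\mapsto[\omega_f]$ is an isomorphism from $\F/\F_0$ onto the $\zeta^{-1}$-eigenspace of $H^1_{\rm dR}(X)$.
\end{lemma}
\begin{proof}
The class does not depend on $q$, and the kernel is $\F_0$ by Lemma~\ref{algebraic}. Over $\C$, the eigenspace is the first cohomology of a local system of rank one on a punctured sphere. There are $m+1$ punctures if $\sigma\notin\Z$ and $m$ otherwise, and the local system is trivial only if $N=1$. By the Euler characteristic, the dimension is $m-1$ under \eqref{nec} and $m-2$ otherwise. This equals $\dim\F/\F_0$.
\end{proof}

\subsection{Analytic discs in algebraic groups}
Let $\mathcal G$ be a connected commutative algebraic group over $\Qb$, and let $x\in\mathcal G(\Qb)$. In the complex case, a \emph{logarithm} of $x$ is a vector $u\in\Lie\mathcal G\otimes\C$ with $\exp u=x$. In the $p$-adic case, we require that $p^nx\to0$ and that $u=\log x$. In both cases, $u=0$ implies that $x$ is torsion.

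We use two facts on an abelian variety $A$ over a finite extension $E$ of $\Q_p$, with N\'eron model $\mathcal A$.
\begin{itemize}
\item[(N1)] An analytic map over $E$ from the closed unit disc to $A$ extends to a morphism from ${\rm Spf}\,\mathcal O_E\langle t\rangle$ to the formal completion of $\mathcal A$ \cite[Theorem~6.2]{BS}.
\item[(N2)] On the $E$-points that reduce to a given component of $\mathcal A$, the canonical metric of a line bundle is a constant multiple of the metric defined by an extension of the bundle to $\mathcal A$ \cite[Chapter~11, Theorem~5.1]{La}.
\end{itemize}

\begin{lemma}\label{log}
Let $\phi:X\to\mathcal G$ be a morphism with $\phi(O)=0$. Define $u(\phi)$ by $\theta(u(\phi))=\int_O^P\phi^*\theta$ for all invariant forms $\theta$. Then $u(\phi)$ is a logarithm of $\phi(P)$.
\end{lemma}
\begin{proof}
The complex case is classical. In the $p$-adic case, let $\psi(t)$ be the composite of $\phi$ with \eqref{param}. After rescaling $t$ over a large enough field $E$, we may assume that $\psi$ is defined on the closed unit disc and that $|t_0|<1$. It suffices to show that $p^n\psi\to0$ uniformly on $B=\{|t|\le|t_0|\}$. Indeed, $\log\psi=p^{-n}\log(p^n\psi)$ is then analytic on $B$, so it is given by termwise integration.

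By (N1), the projection of $\psi$ to the abelian quotient of $\mathcal G$ has formal group coordinates in $t\mathcal O_E[[t]]$. Its multiples by $p^n$ therefore tend to $0$ uniformly on $B$. So for large $n$ we can write $p^n\psi=\exp\psi_1+\psi_2$ on $B$. Here $\psi_1$ is a small analytic map to $\Lie\mathcal G$, $\psi_2$ is an analytic map to a product of copies of $\Ga$ and $\Gm$, and both vanish at $0$. A unit on $B$ with value $1$ at the origin has the form $1+g$ with $\sup_B|g|<1$. The claim follows.
\end{proof}

\begin{lemma}\label{constant}
Let $\psi$ be an analytic map from a closed $p$-adic disc to an abelian variety $A$, and let $\mathcal L$ be a line bundle on $A$ with its canonical metric. Then every nowhere vanishing section of $\psi^*\mathcal L$ has constant norm.
\end{lemma}
\begin{proof}
Take two algebraic points of the disc, and enlarge $E$ so that they are rational. Line bundles on ${\rm Spf}\,\mathcal O_E\langle t\rangle$ are trivial, and its special fibre is connected. By (N1) and (N2), some generator of $\psi^*\mathcal L$ has the same norm at the two points. Any other generator differs from it by a unit, and a unit on a disc has constant absolute value.
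\end{proof}

\section{Linear relations and quotients of $G$}\label{S3}
Let $\iota:X\to G$ send $Q$ to the class of $Q-O$. For $\beta$, $v$ and $P$ as above, put $u=u(\iota)$. This section proves the following criterion. Its complex case can also be extracted from \cite{HW}.

\begin{theorem}\label{criterion}
The point $\beta$ is exceptional at $v$ if and only if $u$ maps to $0$ in the Lie algebra of some $\gamma$-quotient of $G$.
\end{theorem}

We need the analytic subgroup theorem. It is due to W\"ustholz \cite{Wu} over $\C$ (in this form, see \cite[Theorem~6.2]{HW}), and to Matev \cite{Ma} and Fuchs and Pham \cite{FP} over $\C_p$.

\begin{theorem}\label{AST}
Let $\mathcal G$ be a connected commutative algebraic group over $\Qb$, and let $V$ be a $\Qb$-subspace of $\Lie\mathcal G$. If a logarithm of a point of $\mathcal G(\Qb)$ lies in $V\otimes\C_v$, then it lies in $\Lie H\otimes\C_v$ for some connected algebraic subgroup $H$ over $\Qb$ with $\Lie H\subset V$.
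\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{criterion}}]
Let $f\in\F\setminus\F_0$ take an algebraic value at $\beta$. By \eqref{value}, $x_0=\int_O^P\omega_f$ is algebraic. Choose a multiple $\mathfrak m$ of $S$ that bounds the poles of $\omega_f$. Let $\iota_{\mathfrak m}:X\to J_{\mathfrak m}$ be the map to the generalized Jacobian, based at $O$. By \cite[Chapter~V]{Se}, $\omega_f=\iota_{\mathfrak m}^*\theta$ for a unique invariant form $\theta$.

Let $\gamma$ act on $\Ga$ by $x\mapsto\zeta^{-1}x$. On $\mathcal G=J_{\mathfrak m}\times\Ga$, the form $\theta-dx$ is multiplied by $\zeta^{-1}$ under $\gamma^*$. Let $H$ be the largest connected algebraic subgroup on which it vanishes. Then $H$ is $\gamma$-stable and contains $\Phi_N(\gamma)\mathcal G$. By Lemma~\ref{log} and Theorem~\ref{AST}, the vector $(u(\iota_{\mathfrak m}),x_0)$ lies in $\Lie H\otimes\C_v$.

The form $\omega_f$ is the pull-back of an invariant form on $\mathcal G/H$. It is not exact by Lemma~\ref{deRham}, so $\mathcal G/H$ is not unipotent. Let $G'\ne0$ be its maximal semiabelian quotient. The map $\mathcal G\to G'$ kills $\Ga$, the unipotent kernel of $J_{\mathfrak m}\to J_S$, and the image of $\Phi_N(\gamma)$. Hence $G'$ is a $\gamma$-quotient of $G$, and $u$ maps to $0$ in it.

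Conversely, let $u$ map to $0$ in a $\gamma$-quotient $G'$. Let $G^\natural$ be the universal vector extension of $G'$; its invariant forms represent $H^1_{\rm dR}(G')$. As $X$ is affine, the map $X\to G'$ lifts to $\phi:X\to G^\natural$ with $\phi(O)=0$. The vector $u(\phi)$ is tangent to the vector part of $G^\natural$. So a non-zero multiple of $\phi(P)$ lies in that vector group and equals the same multiple of $u(\phi)$. Thus $u(\phi)$ is algebraic.

It follows that $\int_O^P\omega\in\Qb$ for every regular form $\omega$ on $X$ whose class comes from $G'$. Now $H^1_{\rm dR}(G')$ injects into $H^1_{\rm dR}(J_S)=H^1_{\rm dR}(X)$. Its $\zeta^{-1}$-eigenspace is non-zero, because the characteristic polynomial of $\gamma^*$ on it is a power of $\Phi_N$. Lemma~\ref{deRham} and \eqref{value} show that $\beta$ is exceptional.
\end{proof}

Let $N>1$, and let $G'$ be an abelian variety or a torus with an automorphism $\gamma$ such that $\Phi_N(\gamma)=0$. We call a non-constant rational map $\phi:C\to G'$ \emph{admissible} if $\phi\circ\gamma=\gamma\circ\phi$, the differences of its values generate $G'$, and it is regular outside the fibres above those $\alpha_i$ for which $s_i\in\Z$.

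\begin{corollary}\label{admissible}
Let $N>1$. An admissible map sends the ramification points of $\pi$ to torsion points. If $\beta$ is exceptional at $v$, then $\phi(P)-\phi(O)$ is torsion for some admissible map $\phi$.
\end{corollary}
\begin{proof}
A ramification point is fixed by some $\gamma^k$ with $0<k<N$. The polynomials $x^k-1$ and $\Phi_N(x)$ are coprime, which proves the first assertion.

Take $G'$ from Theorem~\ref{criterion}. If it is not a torus, replace it by its abelian quotient. Let $\phi_0:X\to G'$ be induced by $\iota$. Then $\phi_0(P)$ is torsion, and $\phi_0(\gamma Q)=\gamma\phi_0(Q)+\phi_0(\gamma O)$. Since $\gamma-1$ is an isogeny of $G'$, a translate $\phi$ of $\phi_0$ commutes with $\gamma$. If $G'$ is abelian, $\phi$ is regular on $C$. If $G'$ is a torus and $\chi$ is a character, the divisor of $\chi\circ\phi$ is killed by $\Phi_N(\gamma^*)$. By the same coprimality it avoids the ramified fibres.
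\end{proof}

\section{Estimates}\label{S4}
Throughout this section we assume $\sigma\notin\Z$, so that $\infty$ is a branch point of $\pi$. Our goal is the following estimate, whose constants do not depend on $\phi$.

\begin{proposition}\label{height}
Let $\phi:C\to G'$ be admissible. There is a real function $\eta$ on $\Qb\setminus\{\alpha_1,\dots,\alpha_m\}$ with the following properties.

$(i)$ The value $\eta(\pi(Q))$ depends only on the class of $\phi(Q)$ modulo torsion, and it vanishes if $\phi(Q)$ is torsion.

$(ii)$ For every $x$ we have
\[
\h(x,\ba)-\kappa\,\h(\ba)-c\le\eta(x)\le\h(x,\ba)+c .
\]
\end{proposition}

We work over a number field $K$ that contains $\zeta$ and over which all the objects and points under consideration are defined. Sums over $v$ run over its places. Put $R_v=\max\{1,|\alpha_1|_v,\dots,|\alpha_m|_v\}$. Let $\ell_v=\log2$ if $v\mid\infty$, and $\ell_v=0$ otherwise. Let $\tau'_v=\tau_v$ if $v$ divides $N/D$, and $\tau_v'=0$ otherwise. We write
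\[
T=\sum_vn_v\tau_v=\log\mu(1/N),\qquad T'=\sum_vn_v\tau'_v .
\]

\begin{lemma}\label{numerical}
$(i)$ We have $T+T'\le\log M$.

$(ii)$ Let $s\in N^{-1}\Z\setminus\Z$. Then $\delta(s)$ is the mean of $1/(2\epsilon(1-\epsilon))$ over $\epsilon=\langle ks\rangle$, $k\in(\Z/N\Z)^\times$. Moreover $2\le\delta(s)\le T+\log2$.
\end{lemma}
\begin{proof}
$(i)$ Clearly $T'\le T$. If $p\mid N/D$, then at least two of the $s_i$ have a denominator divisible by the full power of $p$ in $N$. Hence also $T+T'\le\sum_i\log\mu(s_i)$.

$(ii)$ By definition $\delta(s)$ is the mean of $1/\epsilon$. The symmetry $\epsilon\mapsto1-\epsilon$ gives the first claim and the lower bound. Let $\Psi=\Gamma'/\Gamma$. Gauss's formula $\sum_{j=1}^n\Psi(j/n)=n(\Psi(1)-\log n)$ and M\"obius inversion show that $\Psi(\epsilon)$ has mean $\Psi(1)-\log\mu(s)$. Now $1/\epsilon=\Psi(1+\epsilon)-\Psi(\epsilon)$ and $\Psi$ is concave. Therefore
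\[
\delta(s)\le\log\mu(s)+\Psi(3/2)-\Psi(1)=\log\mu(s)+2-\log4\le T+\log2 .\qedhere
\]
\end{proof}

\subsection{Local potentials}
For each $v$ we construct a continuous subharmonic function $U_v$ on the affine line over $\C_v$, with $U_v(z)-\log|z|_v\to0$ at infinity. At finite places we use the Berkovich line and the potential theory of \cite{BR,Th}. The Riesz representation then gives a probability measure $\nu_v$ with
\[
U_v(x)=\int\log|z-x|_v\,d\nu_v(z).
\]
We put $\eta=\sum_vn_vU_v$.

\medskip
\noindent\emph{The abelian case.}
Let $A\subset{\rm Jac}(C)$ be the orthogonal complement, for the theta polarization, of the kernel of ${\rm Jac}(C)\to G'$. Then $A\to G'$ is an isogeny. Choose a symmetric ample line bundle $\mathcal L$ on $G'$ whose pull-back to $A$ is algebraically equivalent to a multiple of the restricted theta divisor. Give it its canonical metrics, which are semipositive \cite{Zh}.

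Let $\mathcal M$ be the norm of $\phi^*\mathcal L$ along $\pi$, with the induced metrics, and let $d>0$ be its degree. The height of $\pi(Q)$ for $\mathcal M$ is $\sum_{j=0}^{N-1}\hat h_{\mathcal L}(\gamma^j\phi(Q))$. It vanishes at the branch points, by Corollary~\ref{admissible}. Let $\varsigma$ be a section of $\mathcal M$ with divisor $d\cdot\infty$, and put
\[
U_v(x)=\frac1d\log\frac{\|z^d\varsigma\|_v(\infty)}{\|\varsigma\|_v(x)} .
\]
Since $\infty$ has height $0$, we obtain
\begin{equation}\label{etaA}
\eta(\pi(Q))=\frac1d\sum_{j=0}^{N-1}\hat h_{\mathcal L}(\gamma^j\phi(Q)).
\end{equation}
At an Archimedean place, the Riemann form of $\mathcal L$ is proportional to the quotient of the Riemann form of the theta divisor. Consequently
\begin{equation}\label{nuA}
\nu_v=\frac1{\dim G'}\sum_\omega\pi_*(i\,\omega\wedge\overline\omega),
\end{equation}
where $\omega$ runs over a basis of $\phi^*H^0(G',\Omega^1)$ that is orthonormal for $i\int_C\omega\wedge\overline{\omega'}$. We choose a basis of eigenforms of $\gamma$.

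\medskip
\noindent\emph{The toric case.}
Choose a non-trivial character $\chi$ of $G'$. Put $g=\chi\circ\phi$, $\xi=e^{2\pi i/N}$ and
\[
\Lambda_v(Q)=\sum_{j=0}^{N-1}\xi^j\log|g(\gamma^jQ)|_v\in\C .
\]
We have $\Lambda_v(\gamma Q)=\xi^{-1}\Lambda_v(Q)$. So $|\Lambda_v|$ is a function on $\PP^1$, and it vanishes at the branch points.

Call $\alpha_i$ a \emph{pole} if its fibre meets the divisor of $g$. There is at least one pole, and poles are not branch points. Near a point above a pole, write $g\circ\gamma^j\sim\lambda_j(z-\alpha_i)^{k_j}$. The non-zero integer vector $(k_j)$ is killed by $\Phi_N$ applied to the cyclic shift. Its Fourier transform is therefore supported on the primitive $N$th roots of unity, and its values there are Galois conjugate. Hence $c_i=\sum_j\xi^jk_j$ is non-zero. Put $d=\sum|c_i|$ and
\begin{equation}\label{UT}
U_v(z)=\frac1d\Bigl(|\Lambda_v(z)|+\sum_{\text{poles}}|c_i|\log|z-\alpha_i|_v\Bigr).
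\end{equation}
Away from the poles $\Lambda_v$ is harmonic, so $U_v$ is subharmonic. At a pole it has the finite limit
\[
U_v(\alpha_i)=\frac1d\Bigl(-{\rm Re}\,\frac{\overline{c_i}}{|c_i|}\sum_j\xi^j\log|\lambda_j|_v+\sum_{l\ne i}|c_l|\log|\alpha_i-\alpha_l|_v\Bigr),
\]
so it is subharmonic there too. By the product formula, $\eta$ vanishes at the poles, and elsewhere
\begin{equation}\label{etaT}
\eta(\pi(Q))=\frac1d\sum_vn_v\Bigl|\sum_j\xi^j\log|\chi(\gamma^j\phi(Q))|_v\Bigr| .
\end{equation}

\medskip
Formulas \eqref{etaA} and \eqref{etaT} prove Proposition~\ref{height}~$(i)$. Let $I$ be the set of indices $i$ such that $\alpha_i$ is a branch point or, in the toric case, a pole. We have shown that
\begin{equation}\label{zero}
\sum_vn_vU_v(\alpha_i)=0\qquad(i\in I).
\end{equation}

\subsection{Concentration of the measures}
For $x\in K$ and $r>0$, define
\[
\Delta_v(x,r)=\int\log^+\frac r{|z-x|_v}\,d\nu_v(z),\qquad
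\Delta_v(\infty)=\int\log^+\frac{|z|_v}{R_v}\,d\nu_v(z).
\]
The triangle inequality under the integral sign gives
\begin{align}
U_v(x)&\le\log\max\{|x|_v,R_v\}+\Delta_v(\infty)+\ell_v,\label{B1}\\
U_v(x)&\ge\log r-\Delta_v(x,r),\label{B2}\\
U_v(x)&\ge U_v(x')-\Delta_v(x,r)-\ell_v\qquad\text{if }|x'-x|_v\le r.\label{B3}
\end{align}

\begin{lemma}\label{concentration}
Suppose that $x$ is not a pole, and that $|x-\alpha_i|_v\ge r$ for all $i\in I$ with $\alpha_i\ne x$.

$(i)$ If $v$ is finite, then $\Delta_v(x,r)\le\tau_v$ and $\Delta_v(\infty)\le\tau_v'$.

$(ii)$ If $v\mid\infty$ and $G'$ is abelian, then $\Delta_v(\infty)\le\delta(\sigma)$. Moreover $\Delta_v(x,r)\le\delta(s_i)$ if $x$ is a branch point $\alpha_i$, and $\Delta_v(x,r)\le1/2$ otherwise.

$(iii)$ If $v\mid\infty$ and $G'$ is a torus, then $\Delta_v(x,r)\le2$ when $x$ is not a branch point. Moreover $\Delta_v(\infty)\le\delta_v$, for certain numbers $\delta_v\ge4$ with $\sum_{v\mid\infty}n_v\delta_v=2\delta(\sigma)$.
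\end{lemma}

\begin{proof}
$(i)$ Let $B\subset\PP^1$ be an open disc without poles. Suppose that $B$ is the image under $\pi$ of an analytic map from an open disc to $C$. Then $U_v$ is constant on $B$; if $B$ has the form $|z|_v>R$, the same holds for $U_v-\log|z|_v$. In the abelian case this follows from Lemma~\ref{constant}, since $\pi^*\mathcal M=\bigotimes_j(\phi\circ\gamma^j)^*\mathcal L$. In the toric case it holds because units on a disc have constant absolute value. Thus $\nu_v(B)=0$.

The function field of $C$ is generated by $z$ and $\prod_{s_i\notin\Z}(z-\alpha_i)^{s_i}$. On the disc $|z-x|_v<re^{-\tau_v}$, this product is $(z-x)^s$ times a convergent power series, with $Ns\in\Z$. So the map $z=x+t^N$ onto this disc lifts to $C$. The disc therefore has measure $0$, and $\Delta_v(x,r)\le\tau_v$. The same argument at infinity gives $\Delta_v(\infty)\le\tau_v$.

It remains to show $\Delta_v(\infty)=0$ when $v$ lies above a prime $p$ that divides $N$ but not $N/D$. In this case $s_i/\sigma\in\Z_p$ for all $i$. Put $\tilde z=z\prod_i(1-\alpha_i/z)^{s_i/\sigma}$. Then $1/\tilde z$ is a coordinate on the disc $|z|_v>R_v$, and $w^N=\tilde z^{N\sigma}$. So the map $\tilde z=t^{-N}$ lifts to $C$, and this disc has measure $0$.

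\medskip
For $(ii)$ and $(iii)$ we treat $x$ and $\infty$ together. Put $y=z-x$ in the first case. In the second, put $y=1/z$ and $r=1/R_v$. We must bound $\Delta(r)$, where
\[
\Delta(\varrho)=\int\log^+\frac\varrho{|y|}\,d\nu_v=\int_0^\varrho\nu_v(|y|<\rho)\,\frac{d\rho}\rho .
\]

$(ii)$ On $|y|<r$, an eigenform in \eqref{nuA} has an expansion $\sum_{n\ge0}a_ny^{n+\epsilon-1}dy$ with $0<\epsilon\le1$. The mass that $\pi_*(i\,\omega\wedge\overline\omega)$ gives to $|y|<\rho$ is a constant times $\sum_n|a_n|^2\rho^{2(n+\epsilon)}/(n+\epsilon)$. The total mass is $1$, so this is at most $(\rho/r)^{2\epsilon}$. Hence $\Delta(r)$ is at most the mean of $1/(2\epsilon)$ over the basis.

If the centre is not a branch point, then $\epsilon=1$. At a branch point, put $s=-s_i$ or $s=\sigma$, according as the centre is $\alpha_i$ or $\infty$. A form in $w^{-k}\C(z)\,dz$ then has $\epsilon=\langle ks\rangle$. Let $d_k$ be the number of such forms in the basis. Since $H^1(G'(\C),\Q)$ is a vector space over $\Q(\zeta)$, only $k$ prime to $N$ occur, and $d_k+d_{-k}$ does not depend on $k$. We bound $1/(2\epsilon)$ by $1/(2\epsilon(1-\epsilon))$, which is even in $k$. Lemma~\ref{numerical}~$(ii)$ gives $\Delta(r)\le\delta(s)$.

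\medskip
$(iii)$ Let $\varrho<r$. By \eqref{UT} and Jensen's formula, $d\,\Delta(\varrho)$ is the mean of $|\Lambda_v|$ on $|y|=\varrho$ minus its value at the centre. Put $\rho=e^{-\lambda}$ with $\lambda>0$. As $\nu_v$ has mass $1$, we have $\Delta(\varrho)-\Delta(\rho\varrho)\le\lambda$. It follows that an estimate
\begin{equation}\label{contract}
\Delta(\rho\varrho)\le(1-\theta\lambda+o(\lambda))\,\Delta(\varrho)\qquad(\lambda\to0)
\end{equation}
with $\theta>0$ implies $\Delta(\varrho)\le1/\theta$, and hence $\Delta(r)\le1/\theta$.

Suppose that the centre is not a branch point. Then $\Lambda_v$ is a harmonic function of $y$. The Poisson kernel $\mathcal P_\rho$ is at least $\theta_\rho=(1-\rho)/(1+\rho)$, so
\[
|\Lambda_v(\rho\varrho\,\cdot)|\le\theta_\rho|\Lambda_v(0)|+(\mathcal P_\rho-\theta_\rho)*|\Lambda_v(\varrho\,\cdot)|
\]
on the unit circle. Taking means gives $\Delta(\rho\varrho)\le(1-\theta_\rho)\Delta(\varrho)$. This is \eqref{contract} with $\theta=1/2$.

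Now let the centre be $\infty$, where $\Lambda_v$ vanishes. Let $k\in(\Z/N\Z)^\times$ be such that the embedding $v$ sends $\zeta^k$ to $\xi$. One turn around $y=0$ multiplies $w$ by $e^{-2\pi i\sigma}$. It therefore multiplies $\Lambda_v$ by $e^{2\pi i\epsilon}$, where $\epsilon=\langle k\sigma\rangle$. Being harmonic on $C$, the function $\Lambda_v$ has an expansion
\[
\Lambda_v=e^{i\epsilon\vartheta}\sum_{n\in\Z}a_n|y|^{|n+\epsilon|}e^{in\vartheta},\qquad\vartheta=\arg y .
\]
Passing from radius $\varrho$ to radius $\rho\varrho$ convolves the last sum with
\[
\mathcal K(\vartheta)=\sum_{n\in\Z}\rho^{|n+\epsilon|}e^{in\vartheta}=\frac{A+Be^{-i\vartheta}}{|1-\rho e^{i\vartheta}|^2},
\qquad A=2\rho\sinh((1-\epsilon)\lambda),\quad B=2\rho\sinh(\epsilon\lambda).
\]
We have $A+B\le2\rho\sinh\lambda=1-\rho^2$, and
\[
|A+Be^{-i\vartheta}|\le A+B-\frac{AB}{A+B}(1-\cos\vartheta).
\]
The functions $|1-\rho e^{i\vartheta}|^{-2}$ and $(1-\cos\vartheta)|1-\rho e^{i\vartheta}|^{-2}$ have means $1/(1-\rho^2)$ and $1/(1+\rho)$. So the mean of $|\mathcal K|$ is at most
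\[
1-\frac{AB}{(A+B)(1+\rho)}=1-\epsilon(1-\epsilon)\lambda+o(\lambda).
\]
This is \eqref{contract} with $\theta=\epsilon(1-\epsilon)$, and we take $\delta_v=1/(\epsilon(1-\epsilon))$. As the complex embedding of $K$ varies, $k$ is equidistributed in $(\Z/N\Z)^\times$. Lemma~\ref{numerical}~$(ii)$ gives the stated sum.
\end{proof}

\subsection{Proof of Proposition~\ref{height} $(ii)$}
For $i\in I$, put $Y_{i,v}=\log R_v+k_{i,v}-U_v(\alpha_i)$, where
\[
k_{i,v}=\begin{cases}
\tau'_v&\text{if $v$ is finite},\\
\log2+\delta(\sigma)&\text{if $v\mid\infty$ and $G'$ is abelian},\\
\log2+\delta_v&\text{if $v\mid\infty$, $G'$ is a torus and $\alpha_i$ is a pole},\\
\log2&\text{if $v\mid\infty$, $G'$ is a torus and $\alpha_i$ is a branch point}.
\end{cases}
\]
Then $Y_{i,v}\ge0$. In the first three cases this follows from \eqref{B1} and Lemma~\ref{concentration}. In the last it follows from \eqref{UT}, since $\Lambda_v$ vanishes above $\alpha_i$. By \eqref{zero},
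\begin{equation}\label{sumY}
\sum_vn_vY_{i,v}=\h(\ba)+\sum_vn_vk_{i,v}.
\end{equation}

\begin{lemma}\label{local}
For $x\notin\{\alpha_1,\dots,\alpha_m\}$ and every $v$,
\[
\log\max\{|x|_v,R_v\}\le U_v(x)+\max_{i\in I}Y_{i,v}+\tau_v+\ell_v .
\]
\end{lemma}
\begin{proof}
We drop the index $v$ from $U$, $R$, $Y$ and $|\cdot|$. Choose $i\in I$ with $r=|x-\alpha_i|$ minimal. Lemma~\ref{concentration} applies to $(x,r)$.

Let $v$ be finite. If $|x|>R$, then $r=|x|$ and \eqref{B2} suffices. If $|x|\le R$, then \eqref{B3} gives $U(x)\ge\log R-Y_i-\tau_v$.

Let $v\mid\infty$ and let $G'$ be abelian. If $|x|\ge6R$, then \eqref{B2} gives
\[
U(x)\ge\log|x|-\log(6/5)-1/2\ge\log|x|-\log2 .
\]
If $|x|<6R$, then \eqref{B3} and $\delta(\sigma)\ge2$ give
\[
U(x)+Y_i\ge\log R+\delta(\sigma)-1/2\ge\log(3R).
\]

Let $v\mid\infty$ and let $G'$ be a torus. By \eqref{UT}, $U(z)\ge\frac1d\sum_l|c_l|\log|z-\alpha_l|$, with equality at the branch points. If $|x|\ge2R$, this gives $U(x)\ge\log|x|-\log2$. If $|x|<2R$, it is enough to show that $U(x)+Y_i\ge\log R$. When $\alpha_i$ is a pole, this follows from \eqref{B3}, because $\delta_v\ge2$. When $\alpha_i$ is a branch point, we have $|x-\alpha_l|\ge\frac12|\alpha_i-\alpha_l|$ for every pole $\alpha_l$. Hence $U(x)\ge U(\alpha_i)-\log2=\log R-Y_i$.
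\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{height} $(ii)$}]
Write $\delta=\delta(\sigma)$. By Lemma~\ref{numerical},
\begin{equation}\label{budget}
c\ge m(T+T'+2\log2)+(m-1)\delta,\qquad\delta\le T+\log2 .
\end{equation}
Summing \eqref{B1} gives $\eta(x)\le\h(x,\ba)+T'+2\delta+\log2$. This proves the upper bound. Summing Lemma~\ref{local} gives
\begin{equation}\label{global}
\h(x,\ba)-\eta(x)\le\sum_vn_v\max_{i\in I}Y_{i,v}+T+\log2 .
\end{equation}

Suppose that $G'$ is a torus. Then there is a pole, so some $s_i$ is an integer and $\kappa=m$. Some $\alpha_i$ is a branch point, so there are at most $m-1$ poles. We bound the maximum in \eqref{global} by the sum, and use \eqref{sumY}:
\[
\h(x,\ba)-\eta(x)\le m\bigl(\h(\ba)+T'+\log2\bigr)+2(m-1)\delta+T+\log2 .
\]
By \eqref{budget}, the right side is at most $m\h(\ba)+c$.

Suppose that $G'$ is abelian. Then $C$ has positive genus, so $I$ has at least two elements. We show that the maximum in \eqref{global} is almost attained twice. Let $i$ maximize $Y_{i,v}$, and choose $j\in I\setminus\{i\}$ with $|\alpha_i-\alpha_j|_v$ minimal. Apply \eqref{B3} with $x=\alpha_i$ and $x'=\alpha_j$. By Lemmas~\ref{concentration} and~\ref{numerical},
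\[
Y_{i,v}\le Y_{j,v}+e_v,\qquad
e_v=\begin{cases}\tau_v&\text{if $v$ is finite},\\ T+2\log2&\text{if }v\mid\infty.\end{cases}
\]
Hence $\max_iY_{i,v}\le\frac12\sum_iY_{i,v}+\frac12e_v$. Now \eqref{global} and \eqref{sumY} give
\[
\h(x,\ba)-\eta(x)\le\frac m2\bigl(\h(\ba)+T'+\delta+\log2\bigr)+2T+2\log2 .
\]
Since $m\ge2$, the right side is at most $\frac m2\h(\ba)+c$ by \eqref{budget}.
\end{proof}

\section{Proofs of the main results}\label{S5}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Under \eqref{nec} we have $\F_0=0$. So a non-trivial linear relation means that $\beta$ is exceptional at $v$. We show that \eqref{cond} then fails.

Let $\sigma\notin\Z$, and take $\phi$ from Corollary~\ref{admissible}. The point $O$ is ramified, so $\phi(O)$ and $\phi(P)$ are torsion. Proposition~\ref{height} gives $\eta(\beta)=0$, and then $\h(\beta)\le\kappa\,\h(\ba)+c$.

Let $N=1$. This is the classical case of logarithms, where the height bound is elementary (compare \cite{BMZ,DS}). Here $G$ is a torus. By Theorem~\ref{criterion} there are integers $k_i$, not all zero, with $\sum_ik_i=0$ and $\prod_i(\beta-\alpha_i)^{k_i}=1$. We may assume that $|k_1|$ is maximal. With $R_v$ and $\ell_v$ as in Section~\ref{S4}, put, at any place $v$,
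\[
\lambda_j=\ell_v+\log\frac{\max\{|\beta|_v,R_v\}}{|\beta-\alpha_j|_v}\ge0 .
\]
From $\sum_jk_j\lambda_j=0$ we get $\lambda_1\le\sum_{j>1}\lambda_j$, hence $\lambda_1\le\sum_{j>1}\min\{\lambda_1,\lambda_j\}$. If $|\beta|_v\le e^{\ell_v}R_v$, the triangle inequality yields
\[
\lambda_1\le\sum_{j>1}\Bigl(3\ell_v+\log\frac{R_v}{|\alpha_1-\alpha_j|_v}\Bigr).
\]
If $|\beta|_v>e^{\ell_v}R_v$, this still holds, because then $\lambda_1\le2\ell_v$. Summing over $v$ gives $\h(\beta)\le(m-1)(\h(\ba)+\log8)$. Since $c=m\log4+m-1$, condition \eqref{cond} fails.

For the optimality, let $m\ge3$ be odd and take $n=2$ in Proposition~\ref{example}. The exponents are then fixed. There is a relation with $\h(\ba)\le\frac2m\h(\beta)+\log2$ and with $\h(\beta)$ arbitrarily large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{integral}}]
If $m=2$, then $\F=\F_0$ and $\mathcal E$ is empty. Let $m\ge3$. We may assume that $s_m\notin\Z$. Put $z'=1/(z-\alpha_m)$, and let $\beta',\alpha'_1,\dots,\alpha'_{m-1}$ be the images of $\beta,\alpha_1,\dots,\alpha_{m-1}$. Then $w$ is a constant times $z'^{-\sigma}\prod_{i<m}(z'-\alpha_i')^{s_i}$. So $C$ is also the curve attached to the points $\alpha_i'$ and the exponents $s_1,\dots,s_{m-1}$, whose sum is not an integer. By Lemma~\ref{numerical}, the constant $c'$ of these data satisfies $c'\le(2m-3)\log(4M)\le2c$.

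Let $\beta\in\mathcal E$, take $\phi$ from Corollary~\ref{admissible}, and apply Proposition~\ref{height} to the new data. Part $(i)$ gives $\eta(\beta')=\eta(0)$. Part $(ii)$ then gives $\h(\beta')\le m\h(\ba')+2c'$. We conclude with
\[
\h(\ba')\le(m-1)(\h(\ba)+\log2),\qquad\h(\beta)\le\h(\beta')+\h(\ba)+\log2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{finite}}]
We use a theorem of Barroero, K\"uhne and Schmidt \cite[Theorem~1.1]{BKS}. Consider an irreducible curve in a semiabelian variety, both defined over $\Qb$. If the curve lies in no proper algebraic subgroup, then only finitely many of its points lie in algebraic subgroups of codimension at least $2$.

Suppose that $G$ has no $\gamma$-quotient of dimension $1$. If $G=0$, then $\mathcal E$ is empty by Theorem~\ref{criterion}. Otherwise the closure of $\iota(X)$ is a curve that generates $G$. For $\beta\in\mathcal E$, the point $\iota(P)$ becomes torsion in a quotient of dimension at least $2$. So it lies in an algebraic subgroup of codimension at least $2$. Since $\iota$ has finite fibres, $\mathcal E$ is finite.

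Conversely, let $E$ be a $\gamma$-quotient of dimension $1$. It is $\Gm$ or an elliptic curve, and ${\rm End}\,E$ contains a root of $\Phi_N$. Hence $N\in\{1,2,3,4,6\}$. Pull back the standard parameter of the formal group of $E$ through $X\to E$ and \eqref{param}. We obtain a non-zero algebraic power series $\Theta(t)$ without constant term.

By Eisenstein's theorem, at all places above a large prime $p$ the coefficients of $\Theta$ are integral and the first non-zero one is a unit. Choose such a place $v$ with $r_v\le1$ at which $E$ has good reduction. By Weierstrass preparation, $\Theta$ maps the open unit disc of $\C_p$ onto itself. The formal group has infinitely many torsion points in this disc. So infinitely many $t_0$ with $0<|t_0|_v<1$ give a point $P$ with torsion image in $E$. These points are algebraic, and $u$ maps to $0$ in $\Lie E$ by Lemma~\ref{log}. By Theorem~\ref{criterion}, each $t_0^{-D}$ is exceptional at $v$.
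\end{proof}

For the last theorem, note that the invariant forms of $G$ pull back to the forms on $C$ that have at most simple poles on $S$ and are killed by $\Phi_N(\gamma^*)$. They form the direct sum, over $k\in(\Z/N\Z)^\times$, of the eigenspaces
\[
\Omega_k=\Bigl\{q(z)\prod_i(z-\alpha_i)^{-\langle ks_i\rangle}dz\ \Big|\ q\in\Qb[z],\ \deg q<h_k\Bigr\},\qquad
h_k=\Bigl\lceil\sum_i\langle ks_i\rangle\Bigr\rceil-1 .
\]
The next proof uses a variation-of-argument device familiar from non-Hermitian orthogonal polynomials \cite{BKT}.

\begin{lemma}\label{nonzero}
Let $v\mid\infty$, $|\beta|_v>r_v$ and $h_k\ge1$. Then $\int_O^P$ does not vanish identically on $\Omega_k$.
\end{lemma}
\begin{proof}
We may allow $q$ to have complex coefficients. Integrate along $z=\beta x$ with $x\ge1$. Up to a non-zero constant, the integral is $\int_1^\infty q(\beta x)\varrho(x)e^{i\vartheta(x)}dx$, where $\varrho>0$ and
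\[
\vartheta(x)=-\sum_i\langle ks_i\rangle\arg\Bigl(1-\frac{\alpha_i}{\beta x}\Bigr).
\]
Each argument is monotonic and varies by less than $\pi/2$. So the total variation of $\vartheta$ is less than $\frac\pi2(h_k+1)\le\pi h_k$. Averaging over $\vartheta_0\in[0,\pi)$, we find $\vartheta_0$ such that $\sin(\vartheta(x)-\vartheta_0)$ has fewer than $h_k$ zeros. Choose $q\ne0$ of degree less than $h_k$ such that $q(\beta x)$ is real and $q(\beta x)\sin(\vartheta(x)-\vartheta_0)\ge0$. The integral multiplied by $e^{-i\vartheta_0}$ then has positive imaginary part.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{empty}}]
Let $\beta$ be exceptional at $v\mid\infty$, and take $G'$ from Theorem~\ref{criterion}. Then $\int_O^P$ vanishes on the pull-backs of all invariant forms of $G'$. By Lemma~\ref{nonzero}, it suffices to show that these pull-backs contain a non-zero space $\Omega_k$. In case $(i)$ this is clear, since $G\to G'$ is an isogeny.

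In case $(ii)$, the spaces $\Omega_k$ and $\Omega_{-k}$ have dimension at most $1$. We may assume that $G'$ is abelian or a torus. Every primitive $N$th root of unity is an eigenvalue of $\gamma^*$ on $H^1(G'(\C),\C)$, and this space is spanned by the invariant forms and their conjugates. So the pull-backs meet $\Omega_k$ or $\Omega_{-k}$ non-trivially, and hence contain it.
\end{proof}

\section{Appendix: a family of exceptional points}\label{S6}
We pull back an incomplete beta integral by a rational function that vanishes at both $\beta$ and $\infty$.

\begin{proposition}\label{example}
Let $2\le n<m$ with $n\nmid m$, and let $\beta$ be a sufficiently large positive integer. Take for $\alpha_1,\dots,\alpha_m$ the roots of $a(z)=z^m-(z-\beta)^n$, and let
\[
s_1=\dots=s_m=s:=\frac1n+\frac1m-1 .
\]
Then the $\alpha_i$ are distinct, $s$ and $\sigma$ are not integers, and
\[
\max_i|\alpha_i|<2\beta^{n/m},\qquad\h(\ba)\le\frac nm\h(\beta)+\log2 .
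\]
Moreover, in $\C$ we have $f_{m-3}(\beta)=\beta f_{m-2}(\beta)$.
\end{proposition}
\begin{proof}
We have $-1<s<0$ and $\sigma=m/n+1-m\notin\Z$. Put $x=(z-\beta)^n/z^m$, so that $a=z^m(1-x)$ and $w=z^\sigma(1-x)^s$. For large $\beta$, the inequality $|z-\beta|\le2\max\{|z|,\beta\}$ shows that $|x|<1$ on $|z|\ge2\beta^{n/m}$. This bounds the roots. They are algebraic integers, so it also bounds their height. A multiple root would be a zero of $dx/dz$, hence equal to $\beta$ or $m\beta/(m-n)$. Both of these points lie in the region where $|x|<1$.

Put $y=(z-\beta)z^{-m/n}$, so that $y^n=x$, and define
\[
f=w\int_0^y(1-t^n)^{-1-s}dt=\frac{z-\beta}{z^{m-1}}(1-x)^s\sum_{k\ge0}\frac{(1+s)_k}{k!}\frac{x^k}{nk+1}.
\]
This function is holomorphic on $|z|>2\beta^{n/m}$ and vanishes at $\infty$ and at $\beta$. Furthermore
\[
Lf=-aw\,(1-x)^{-1-s}\frac{dy}{dz}=-z^{1+m/n}\frac{dy}{dz}=\Bigl(\frac mn-1\Bigr)z-\frac mn\beta .
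\]
By \eqref{Lf}, this equals $L(f_{m-3}-\beta f_{m-2})$. Since $L$ is injective on $z^{-1}\Qb[[1/z]]$, we get $f=f_{m-3}-\beta f_{m-2}$.
\end{proof}

In this family $\beta/\max_i|\alpha_i|$ tends to infinity. So no lower bound on this ratio in terms of the exponents alone can replace \eqref{cond}.

\end{document}
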